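\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\del}{\partial}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Id}{\operatorname{Id}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{On Matched Bases of Double Complexes\footnote{MSC: 18G40, 15A21, 16G20}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
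\maketitle

\begin{abstract}
We give a direct proof that a bounded double complex of vector spaces, of any
dimension and over any field, is a direct sum of squares and zigzags with
uniquely determined multiplicities. An induction over the bidegrees produces a
basis on which both differentials act as partial matchings, and the summands
are the connected components of the resulting graph. The proof uses no quiver
representations and does not need to remove the squares first.
\end{abstract}

\section*{Introduction}

Double complexes appear wherever two differentials interact, for instance on
the differential forms of a complex manifold. Over a field, the bounded ones
can be classified completely. Deligne, Griffiths, Morgan and Sullivan
\cite{DGMS} treated those which satisfy the $\del_1\del_2$-lemma. The general
result goes back at least to unpublished notes of Khovanov, and proofs were
published by Stelzig \cite{Ste} and by Khovanov and Qi \cite{KQ}. In the form
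given in \cite{Ste}, it reads:

\begin{thmintro}[Theorem \ref{thm: decomposition}]\label{intro: decomposition}
A bounded double complex over a field is isomorphic to a direct sum of
\textbf{squares} and \textbf{zigzags}. The cardinal number of summands of each
shape does not depend on the decomposition.
\end{thmintro}

Both published proofs reduce the problem to another classification. They split
off the squares, cut the complex into strips occupying two total degrees, and
decompose each strip as a representation of a quiver of type $\A_n$. In
\cite{KQ}, the squares split off because free modules over an exterior algebra
are injective, and the last step is Gabriel's theorem \cite{Gab}. In
\cite{Ste}, the reductions come from splitting two filtrations, and the last
step is an induction which ends in the three orientations of $\A_3$. Ringel's
short proof of the type $\A_n$ theorem \cite{Rin} has the same form.

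The present note replaces these three stages by one construction:

\begin{propintro}[Prop.\ \ref{prop: matched}]\label{intro: matched}
If the differentials of a bounded double complex are normalised to commute,
there is a bihomogeneous basis $B$ such that $\del_i$ maps
$B\setminus\ker\del_i$ injectively into $B$ for $i=1,2$.
\end{propintro}

We build $B$ in order of increasing $p-q$. The step is the same in every
bidegree: push the basis on the left forward along $\del_1$, complete it inside
$\ker\del_2$, and lift the basis above along $\del_2$. One finite chain of
subspaces governs all choices, and the only auxiliary result is a lemma on
extending bases, which we prove. Squares and zigzags first appear when the
finished basis is drawn as a graph. This is the content of section
\ref{sec: decomposition}. In section \ref{sec: multiplicities}, uniqueness
follows from one formula valid for all shapes.

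The ingredients have a long history. Our chain consists of the Wong sequences
of the pair $(\del_1,\del_2)$, which are known to yield Kronecker's normal form
of a matrix pencil (\cite{Won}, \cite{BT}). Decomposing a module by means of
such iterated images and preimages is the method of functorial filtrations of
Gelfand and Ponomarev \cite{GP}. Closest to our argument is its use for type
$\A_n$ by Carlsson and de Silva \cite{CdS}. Lemma \ref{lem: two chains} is a
relative form of the classical fact that two flags have a common adapted basis
(cf.\ \cite{Rin}), and section \ref{sec: multiplicities} is the standard
Krull--Schmidt--Azumaya argument \cite{Azu} in an easy special case. What
appears to be new is that the chain can be used on the whole double complex,
with the squares left in, so that no reduction is necessary.

\section{Decomposition via matched bases}\label{sec: decomposition}

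\textbf{Notations and conventions:} Fix a field $K$. A double complex is a
$K$-vector space $A=\bigoplus_{p,q\in\Z}A^{p,q}$ with anticommuting linear maps
$\del_1,\del_2$ of bidegrees $(1,0)$, $(0,1)$ such that $\del_1^2=\del_2^2=0$.
It is bounded if only finitely many $A^{p,q}$ are nonzero. Their dimensions are
arbitrary. Morphisms preserve the bigrading and commute with both
differentials. Multiplying $\del_2$ by $(-1)^p$ on $A^{p,q}$ turns
anticommuting differentials into commuting ones and back, without affecting
morphisms or direct sums. \emph{We therefore assume from now on that}
\[
\del_1\del_2=\del_2\del_1.
\]

A basis $B$ of a vector space is \textbf{adapted} to a subspace $U$ if
$B\cap U$ spans $U$. Thus $B$ is adapted to the kernel of a linear map $f$ if
and only if $f$ maps $B\setminus\ker f$ injectively onto a linearly independent
set, which is then a basis of $\im f$. A basis of $A^{p,q}$ is called adapted
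to a bigraded subspace $U\subseteq A$ if it is adapted to $U^{p,q}$.

\begin{definition}
A \textbf{square shape} is a set $\{p,p+1\}\times\{q,q+1\}\subseteq\Z^2$. A
\textbf{zigzag shape} is a finite nonempty subset of a staircase
$\{(p,q)\mid k\leq p+q\leq k+1\}$ on which the values of $p-q$ are consecutive
integers. For a shape $S$ of either kind, the \textbf{square} or
\textbf{zigzag} $C(S)$ has the component $K$ in each bidegree of $S$ and $0$
elsewhere, and each differential between two nonzero components is $\Id$.
\end{definition}

\begin{ex}
A square, and a zigzag with four components:
\[
\begin{tikzcd}
K\ar[r,"\del_1"]&K\\
K\ar[u,"\del_2"]\ar[r,"\del_1"]&K\ar[u,swap,"\del_2"]
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
K\ar[r,"\del_1"]&K&\\
&K\ar[u,"\del_2"]\ar[r,"\del_1"]&K
\end{tikzcd}
\]
\end{ex}

\begin{thm}\label{thm: decomposition}
Let $A$ be a bounded double complex over $K$. There is exactly one family of
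cardinal numbers $\mult_S(A)$, indexed by the square and zigzag shapes, such
that
\[
A\cong\bigoplus_S C(S)^{\oplus\mult_S(A)}.
\]
In particular, if $A$ is indecomposable, it is isomorphic to some $C(S)$.
\end{thm}

Uniqueness is Proposition \ref{prop: multiplicities} below. Existence will be
read off from the following statement.

\begin{prop}\label{prop: matched}
Every bounded double complex has a \textbf{matched basis}, i.e., a basis $B$ of
bihomogeneous vectors such that $\del_i$ maps $B\setminus\ker\del_i$
injectively into $B$ for $i=1,2$.
\end{prop}

\begin{proof}[Proof of existence in Theorem \ref{thm: decomposition}]
Take a matched basis $B$ and draw an arrow of colour $i$ from $x\in B$ to
$\del_ix$ whenever $\del_ix\neq0$. The connected components of this graph span
subcomplexes whose direct sum is $A$. By injectivity and $\del_i^2=0$, each
vertex meets at most one arrow of each colour.

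Suppose a component contains a vertex with an incoming and an outgoing arrow.
Their colours differ, so $\del_1\del_2x=\del_2\del_1x\neq0$ for some $x$ in the
component. The vertices $x,\del_1x,\del_2x,\del_1\del_2x$ form a square in
which each of them meets both colours. So this square is the whole component.

In any other component, two arrows which meet have the same tail or the same
head, so all arrows run between the same two total degrees. Moreover, $\del_1$
raises $p-q$ by one and $\del_2$ lowers it by one. At a vertex with two
neighbours, $p-q$ is therefore larger at one of them and smaller at the other.
Hence the component is a path along which $p-q$ is strictly monotone. It is
finite because $A$ is bounded, and it spans a zigzag.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: matched}]
We first define a chain of subspaces, and then choose bases adapted to it, one
bidegree at a time.

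\medskip\noindent\textbf{The chain.}
For a bigraded subspace $U\subseteq A$, put
\[
TU:=\del_1^{-1}(\del_2U).
\]
The operation $T$ preserves inclusions, and $(TU)^{p,q}$ depends only on
$U^{p+1,q-1}$. So if $A$ is concentrated in $N\geq1$ consecutive columns,
$T^NU$ does not depend on $U$. We obtain a finite chain $\cF$ of bigraded
subspaces
\[
\ker\del_1=T0\subseteq T^20\subseteq\dots\subseteq T^N0
=T^NA\subseteq\dots\subseteq TA\subseteq A.
\]
For every $F\in\cF$, we have $TF\in\cF$ and
$\im\del_1\subseteq\ker\del_1\subseteq F$.

\medskip\noindent\textbf{The induction.}
By induction on $p-q$, we construct bases $B^{p,q}$ of the spaces $A^{p,q}$
such that
\begin{enumerate}
\item[(a)] $\del_1$ maps $B^{p-1,q}\setminus\ker\del_1$ injectively into
$B^{p,q}$,
\item[(b)] $\del_2$ maps $B^{p,q}\setminus\ker\del_2$ injectively into
$B^{p,q+1}$,
\item[(c)] $B^{p,q}$ is adapted to $F$ and to $\del_2F$ for all $F\in\cF$.
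\end{enumerate}
Their union is then a matched basis. For $p-q\ll0$, the empty bases will do.
Now fix $(p,q)$ and assume that the bases have been constructed for all smaller
values of $p-q$. This includes the three bidegrees other than $(p,q)$ in the
diagram
\[
\begin{tikzcd}
A^{p-1,q+1}\ar[r,"\del_1"]&A^{p,q+1}\\
A^{p-1,q}\ar[u,"\del_2"]\ar[r,"\del_1"]&A^{p,q},\ar[u,swap,"\del_2"]
\end{tikzcd}
\]
and (a) and (b) are known for its top and left arrows. Write
\[
I:=(\im\del_1)^{p,q},\qquad Z:=(\ker\del_2)^{p,q}.
\]

\noindent\textbf{Push.}
Since $B^{p-1,q}$ is adapted to $\ker\del_1\in\cF$, the map $\del_1$ sends
$B^{p-1,q}\setminus\ker\del_1$ bijectively onto a basis $P$ of $I$. Since
$B^{p-1,q}$ is adapted to $TF$ and $\del_1(TF)=\im\del_1\cap\del_2F$, the basis
$P$ is adapted to $I\cap\del_2F$ for all $F\in\cF$.

If $x\in B^{p-1,q}$ and $\del_1x\notin Z$, then
$\del_2\del_1x=\del_1\del_2x\neq0$. By (b) for the left arrow and (a) for the
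top arrow, this vector lies in $B^{p,q+1}$ and determines $x$. So $\del_2$ maps
$P\setminus Z$ injectively into $B^{p,q+1}$. In particular, $P\cap Z$ is a
basis of $I\cap Z$.

\medskip\noindent\textbf{Extend.}
The space $Z$ contains the two chains $(F\cap Z)_{F\in\cF}$ and
$((\del_2F)^{p,q})_{F\in\cF}$. All members of the first contain $I\cap Z$. The
members of the second meet $I\cap Z$ in the spaces $I\cap\del_2F$, to which
$P\cap Z$ is adapted. By Lemma \ref{lem: two chains} below, $P\cap Z$ extends
to a basis $Q$ of $Z$ adapted to both chains.

\medskip\noindent\textbf{Lift.}
Since $B^{p,q+1}$ is adapted to $\del_2A$, the set $Y:=B^{p,q+1}\cap\del_2A$ is
a basis of $\del_2(A^{p,q})$. For each $y\in Y\setminus\del_2P$, take the
\emph{smallest} $F\in\cF$ with $y\in\del_2F$ and choose a preimage of $y$ in
$F^{p,q}$. Let $L$ be the set of these preimages and define
\[
B^{p,q}:=P\cup Q\cup L.
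\]

The elements of $B^{p,q}$ lying in $Z$ form the basis $Q$ of $Z$, and $\del_2$
maps the others bijectively onto $Y$. So $B^{p,q}$ is a basis of $A^{p,q}$
satisfying (b). It satisfies (a) because it contains $P$, and it is adapted to
each $\del_2F$ because $Q$ is.

It remains to see that it is adapted to each $F\in\cF$. By (c) in bidegree
$(p,q+1)$, the space $\del_2(F^{p,q})$ is spanned by $Y\cap\del_2F$. For $y$ in
this set, the preimage of $y$ in $B^{p,q}$ lies in $F$: either it belongs to
$P\subseteq\im\del_1\subseteq F$, or it belongs to $L$ and was chosen in a
member of $\cF$ no larger than $F$. These preimages, together with the basis
$Q\cap F$ of $F\cap Z$, span $F^{p,q}$. This proves (c).
\end{proof}

\begin{lem}\label{lem: two chains}
Let $E_0\subseteq\dots\subseteq E_m=V$ and $G_1\subseteq\dots\subseteq G_n$ be
subspaces of a vector space $V$. A basis of $E_0$ adapted to all $E_0\cap G_j$
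extends to a basis of $V$ adapted to all $E_i$ and all $G_j$.
\end{lem}

\begin{proof}
Passing from each $E_i$ to $E_{i+1}$ in turn, with the chain
$(E_{i+1}\cap G_j)_j$, we may assume $m=1$. Extend the basis successively to
$E_0+G_1,\dots,E_0+G_n$, using vectors of $G_j$ at the $j$-th stage, and
finally to $V$. The vectors added up to stage $j$ span a subspace
$H_j\subseteq G_j$ with $E_0+G_j=E_0\oplus H_j$. Hence
$G_j=(E_0\cap G_j)\oplus H_j$ is spanned by basis vectors.
\end{proof}

\section{Multiplicities}\label{sec: multiplicities}

To complete the proof of Theorem \ref{thm: decomposition}, we express the
number of summands of a given shape in terms of $A$ alone. For a shape $S$, put
\[
R_S(A):=\{f\in\Hom(C(S),A)\mid gf=0\text{ for all }g\in\Hom(A,C(S))\}.
\]

\begin{prop}\label{prop: multiplicities}
If $A\cong\bigoplus_{j\in J}C(S_j)$, then for every shape $S$ there is an
equality of cardinal numbers
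\[
\#\{j\in J\mid S_j=S\}=\dim\big(\Hom(C(S),A)/R_S(A)\big).
\]
\end{prop}

\begin{proof}
An endomorphism of $C(S)$ is a scalar on each component, and these scalars
agree along the arrows. So $\End C(S)=K$. It follows that for $S'\neq S$, every
composite
\[
C(S)\overset{f}{\longrightarrow}C(S')\overset{g}{\longrightarrow}C(S)
\]
vanishes. Otherwise, we could rescale to get $gf=\Id$. Then $fg$ would be a
nonzero idempotent in $\End C(S')=K$, so $f$ would be an isomorphism, forcing
$S=S'$.

Since $C(S)$ is finite dimensional,
$\Hom(C(S),A)=\bigoplus_j\Hom(C(S),C(S_j))$. An element $f=(f_j)$ lies in
$R_S(A)$ if and only if $f_j=0$ whenever $S_j=S$. Indeed, the condition is
necessary because $g$ may be the projection to such a summand, and it is
sufficient by the first paragraph. The quotient is therefore
$\bigoplus_{j:\,S_j=S}K$.
\end{proof}

\begin{rem}\leavevmode
\begin{itemize}
\item The chain $\cF$ records how far a zigzag starting at $x$ can be continued
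to the right. One has $x\in T^rA$ if and only if the equations
\[
\del_1x=\del_2x_1,\quad\del_1x_1=\del_2x_2,\quad\dots,\quad
\del_1x_{r-1}=\del_2x_r
\]
have a solution, and $x\in T^r0$ if and only if they have one with $x_r=0$.

\item It is noted in \cite{Ste} that Theorem \ref{thm: decomposition} still
holds if $A$ merely has finitely many nonzero components in each total degree.
This follows from the bounded case. As in \cite{Ste}, let $W_k$ be the
subcomplex generated by the total degrees $\leq k$. Decompose the bounded
complex obtained by keeping the total degrees $k-1,\dots,k+2$ of $A$, and let
$D_k$ be the sum of the summands whose lowest total degree is $k$. Its part of
degree $k+2$ lies in $\im\del_1\del_2$, so $D_k$ is a subcomplex of $A$.

Each $C(S)$ is generated by its lowest total degree. So in the degrees
$k,k+1,k+2$, the complexes $W_{k-1}$ and $W_k$ are the sums of the summands
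starting in degree $\leq k-1$ and $\leq k$, respectively. In all other degrees
they coincide. Thus $W_k=W_{k-1}\oplus D_k$. In total degree $n$, the complex
$W_{n-3}$ vanishes and $W_n$ is everything, so $A=\bigoplus_kD_k$. Proposition
\ref{prop: multiplicities} applies without change.
\end{itemize}
\end{rem}

\end{document}
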